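\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\Tr{\mathrm{Tr}}
\def\leg#1#2{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\begin{frontmatter}
\title{Kloosterman sums on $GF(2^m)$ modulo $3\cdot2^k$, and their value distribution modulo an arbitrary integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $m$ even, Moisio determined the Kloosterman sums $K(a)$ over $\F_{2^m}$ modulo 24, together with the frequency of each residue. We evaluate $K(a)$ modulo $3\cdot2^k$ for every $k$, and find exactly which traces of $a$ are needed. We then prove that the distribution of $K(a)$ modulo $M$ approaches an explicit law in total variation if and only if $M=o(2^{m/2})$. The law holds in each single residue class up to $M=2^{m/2-O(\sqrt{m\log m})}$, but not in the whole range $M=o(2^{m/2})$.
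\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $q=2^m$, $m>2$, and let $K(a)$ be the Kloosterman sum attached to a non-zero element $a$ of $\F_q$. These integers give the weights of the dual of the Melas code, and Lachaud and Wolfmann~\cite{LW} expressed their frequencies by class numbers. Two questions arise for any modulus $M$: what is the residue of $K(a)$ for a given $a$, and how many $a$ give each residue? For $M=24$ both were answered by Charpin, Helleseth and Zinoviev~\cite{CHZ} when $m$ is odd, and by Moisio~\cite{Mo} when $m$ is even.

On the first question, G\"olo\u glu, McGuire and Moloney~\cite{GMM} reached the modulus 64 by means of a lifted trace. With Lison\v ek~\cite{GLMM} they reached 256, and hence 768, by means of the characteristic polynomial of $a$. Here all the moduli $3\cdot2^k$ are treated at once. We show that, in the 2-adic integers,
\[
K(a)=-\exp(\Lambda)-q\exp(-\Lambda),\qquad \Lambda=\sum_{n\ \mathrm{odd}}\lambda_nT_n(a),
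\]
where $T_n(a)$ is the lifted trace of $a^n$. The constants $\lambda_n$ are independent of $m$ and come from a simple recurrence, and we find their exact valuations. It follows that, for $3\le k\le m$, the first $2^{k-3}$ coefficients of the characteristic polynomial determine $K(a)$ modulo $2^k$, and that fewer do not when $m$ is large. We start from the known description of a unit root as a norm, which goes back to Dwork~\cite{Dw} and underlies the point counting methods of Satoh~\cite{Sa} and Mestre (see~\cite{Ga}). Expansions of the shape of $\Lambda$ are familiar from Artin--Schreier--Witt theory~\cite{KW}, and the number $2^{k-3}$ reflects the ramification of the Igusa curves~\cite{Ig}. The new part is the determination of the $\lambda_n$ and of their valuations.

On the second question, Granger~\cite{Gr} obtained exact counts related to the modulus 32. For general moduli there are the estimates of Howe~\cite{Ho} and of Castryck and Hubrechts~\cite{CH} for elliptic curves. Ahmadi and Granger~\cite{AG} applied the former to count the $a$ with $2^k\mid K(a)+1$. These estimates rest on the Weil bound for modular curves and give no asymptotic formula beyond $M=q^{1/4}$. For elliptic curves over a prime field $\F_p$, David, Koukoulopoulos and Smith~\cite{DKS} treated moduli up to $p^{1/2-\varepsilon}$. They truncate Gekeler's Euler product~\cite{Ge} by a zero density estimate and then average it. We follow the same plan, with an averaging lemma which saves a power and applies to very short progressions. In terms of $R=\sqrt q/M$, the results are these.
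\begin{itemize}
\item The expected law holds in total variation if and only if $R\to\infty$.
\item It holds in every class if $\log R\ge15\sqrt{m\log m}$. If the real Dirichlet $L$-functions have no zeros in $\mathrm{Re}\,s>\theta$, then $R\ge m^{1/(1-\theta)+\varepsilon}$ suffices.
\item For $M=2^k$ and $M=3\cdot2^k$ it fails in some classes whenever $1\le R=o(\log m)$.
\end{itemize}
Unlike the counts modulo 24, ours are asymptotic. The exact threshold for single classes remains open.

Section 2 collects notation and quoted results. Section 3 expresses $K(a)$ by a 2-adic norm, and Section 4 expands the logarithm of this norm. The evaluation of $K(a)$ is in Section 5 (Theorems~\ref{t:eval} and~\ref{t:char}), and the value distribution is in Section 6 (Theorems~\ref{t:tv}, \ref{t:each} and~\ref{t:fail}).

\section{Preliminaries}
Write $\Tr$ for the absolute trace of $\F_q$, put $\chi(x)=(-1)^{\Tr(x)}$, and let
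\[
K(a)=\sum_{x\in\F_q^*}\chi(x+a/x),\qquad a\in\F_q^*.
\]
Let $\cT$ be the set of integers $t\equiv-1\pmod4$ with $|t|<2\sqrt q$.

\begin{prop}[\cite{LW}]\label{p:LW}
All values of $K$ lie in $\cT$, and $t\in\cT$ is taken $H(t^2-4q)$ times. Here $H(D)=\sum_{g^2\mid D}h(D/g^2)$, and $h(D)$ is the class number of the quadratic order of discriminant $D$.
\end{prop}

\begin{prop}[\cite{Mo}]\label{p:mod3}
Let $m$ be even. Then $K(a)\equiv\epsilon(a)\pmod3$, where $\epsilon(a)=\chi(c)$ if $a=c^4+c^3$ with $c\in\F_q$, and $\epsilon(a)=0$ if there is no such $c$.
\end{prop}

Let $\cO$ be the ring of integers of the unramified extension of $\Q_2$ of degree $m$, and let $\sigma$ be its Frobenius automorphism. Let $v$ be the valuation with $v(2)=1$. Recall that $\exp$ and $\log$ are inverse isometries between $4\cO$ and $1+4\cO$. If $\hat a\in\cO$ is the Teichm\"uller lift of $a$, the lifted traces are
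\[
T_n(a)=\sum_{i=0}^{m-1}\hat a^{\,2^in}\in\Z_2 .
\]
Thus $T_{2n}(a)=T_n(a)$, and $T_n(a)$ reduces to $\Tr(a^n)$ modulo 2.

For $n\ge0$ let $\ell(n)$ be the number of binary digits of $n$, and let $w(n)$ be the number of ones among them, with $\ell(0)=w(0)=0$. Put
\[
\nu(n)=\ell(n)+3w(n)-2.
\]

Section 6 uses two analytic results. Part (1) of the first is a special case of~\cite[Lemma 2.1]{GS}, and part (2) follows from~\cite[Theorem 12.2]{Mont}.

\begin{prop}[\cite{GS,Mont}]\label{p:zeros}
Let $0<\eta<\frac12$, and let $\psi$ run over the non-principal primitive Dirichlet characters of conductor at most $4q$. Call $\psi$ exceptional if $L(s,\psi)$ has a zero with $\mathrm{Re}\,s\ge1-\eta$ and $|\mathrm{Im}\,s|\le2q$.
\begin{enumerate}
\item If $\psi$ is not exceptional and $\exp(2/\eta)\le y\le q$, then
\[
\log L(1,\psi)=-\sum_{p\le y}\log\Big(1-\frac{\psi(p)}p\Big)+O(my^{-\eta}\log^2y).
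\]
\item There are $O(q^{9\eta}m^{14})$ exceptional characters.
\end{enumerate}
The implied constants are absolute.
\end{prop}

\begin{prop}[large sieve, dual form; see \cite{Mont}]\label{p:ls}
Let $X,Q\ge1$, and let $I$ be an interval of length at most $X$. If $\alpha$ runs over the fractions in $[0,1)$ with denominator at most $Q$, then for any complex $c_\alpha$
\[
\sum_{j\in I\cap\Z}\Big|\sum_\alpha c_\alpha\exp(2\pi i\alpha j)\Big|^2\ll(X+Q^2)\sum_\alpha|c_\alpha|^2 .
\]
\end{prop}

\section{Kloosterman sums and a 2-isogeny}
Let $C=C(Z)=1+4Z+32Z^2+\cdots$ be the power series with $C=1+4ZC^2$. It is the generating function of the Catalan numbers at $4Z$, so it converges on $\cO$. For integers $s\ge1$, Lagrange inversion gives the classical formulas
\begin{equation}\label{e:cat}
C^s=\sum_{n\ge0}\frac s{2n+s}\binom{2n+s}n(4Z)^n,\qquad
\log C=\sum_{n\ge1}\frac1{2n}\binom{2n}n(4Z)^n.
\end{equation}
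Put $\phi(Z)=Z^2C(Z)^4$. The next result is Mestre's arithmetic-geometric mean formula (see~\cite{Ga}) in a parameter adapted to $a$. We include the proof.

\begin{prop}\label{p:norm}
There is $z\in\hat a+2\cO$ with $\sigma(z)=\phi(z)$. If $u\in1+4\Z_2$ is the norm of $C(z)$, then $K(a)=-u-q/u$.
\end{prop}

\begin{pf}
Since $\phi(Z)\equiv Z^2\pmod4$, the map $\sigma^{-1}\circ\phi$ is a contraction of $\hat a+2\cO$. Let $z$ be its fixed point, and put $c=C(z)$ and $x=zc^2$. Then $c=1+4x$ and $\sigma(z)=x^2$.

For a unit $\zeta\in\cO$ consider
\[
E_\zeta:\ Y^2=X(X+\tfrac14)(X+4\zeta),\qquad\omega=\frac{dX}{2Y}.
\]
The substitution $Y=y+X/2$ gives the model $y^2+Xy=X^3+4\zeta X^2+\zeta X$, with invariant differential $\omega$ and unit discriminant $\zeta^2(1-16\zeta)^2$. Hence $E_z$ reduces to $\bar E:y^2+Xy=X^3+aX$. This curve has $j$-invariant $a^{-2}$, so it is ordinary and its automorphisms are $\pm1$. Moreover,
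\[
|\bar E(\F_q)|=2+\sum_{X\in\F_q^*}\big(1+\chi(X+a/X)\big)=q+1+K(a).
\]

The formulas $X'=X+x^2/X$, $Y'=Y(1-x^2/X^2)$ define an isogeny of degree 2 from $E_{x^2}$ to
\[
Y'^2=(X'+\tfrac14+4x^2)(X'-2x)(X'+2x),
\]
and $dX'/Y'=dX/Y$. The substitution $X'=c^2X''+2x$, $Y'=c^3Y''$ turns this curve into $E_z$. We thus have an isogeny $E_{\sigma(z)}\to E_z$ of degree 2 which pulls $\omega$ back to $c\,\omega$. The composite of its $m$ conjugates is an endomorphism $\alpha$ of $E_z$ of degree $q$, with $\alpha^*\omega=u\omega$.

As $u$ is a unit, the reduction of $\alpha$ is separable. Its kernel is the only subgroup of order $q$ of $\bar E(\overline{\F}_q)$, and this is also the kernel of the dual of the Frobenius endomorphism. So the reduction of $\alpha$ equals this dual up to sign. Reduction is injective on endomorphisms, whence $\alpha^2\pm K(a)\alpha+q=0$. Acting on $\omega$ gives $u+q/u=\mp K(a)$. The congruences $u\equiv1$ and $K(a)\equiv-1\pmod4$ decide the sign.\qed
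\end{pf}

\section{The constants $\lambda_n$}
Define $B_0=\frac14$ and
\begin{equation}\label{e:rec}
B_n=2\sum_{0\le j\le n/2}4^{n-2j}\binom{2n}{n-2j}B_j\qquad(n\ge1).
\end{equation}
The integers $B_1,B_2,\dots$ begin $4,\,56,\,832,\,12656,\,194944$. For $n\ge1$ put $\beta_n=B_n/n$. Let $\gamma_n=\beta_n$ for $n$ odd, and $\gamma_{2n}=\beta_{2n}-\beta_n$. By~(\ref{e:rec}),
\begin{equation}\label{e:gamma}
\gamma_{2n}=\frac1n\sum_{i=1}^n16^i\binom{4n}{2i}B_{n-i}
=\sum_{i=1}^n\frac{2^{4i+1}}i\binom{4n-1}{2i-1}B_{n-i}.
\end{equation}

\begin{lem}\label{l:val}
For $n\ge1$ we have $v(B_n)=\nu(n)$ and $v(\gamma_{2n})>\nu(n)$.
\end{lem}

\begin{pf}
Put $\Psi(i)=\ell(i)+3w(i)$. For $i\ge1$ and $j\ge0$ we have $j+i\le2j+i\le2^{\ell(i)}j+i$, and the last number has $\ell(j)+\ell(i)$ digits. Since $w$ is subadditive,
\begin{equation}\label{e:sub}
\nu(j+i)\le\nu(j)+\Psi(i),\qquad\nu(2j+i)\le\nu(j)+\Psi(i).
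\end{equation}

We prove the first claim by induction, starting from $v(B_0)=-2=\nu(0)$. With $i=n-2j$, the $j$th term of~(\ref{e:rec}), including the factor 2, has valuation
\[
\nu(j)+1+2i+v\Big(\binom{2n}i\Big).
\]
Exactly one term has $i\le1$. Its valuation is $\nu(j)+1$ if $i=0$ and $\nu(j)+4$ if $i=1$, which is $\nu(n)$ in both cases. By~(\ref{e:sub}), all the other terms have larger valuation provided that
\[
1+2i+v\Big(\binom{2n}i\Big)>\Psi(i)\qquad(i\ge2).
\]
If $i=2$, then $n$ is even, so $\binom{2n}2$ is even, while $\Psi(2)=5$. If $i=3$, then $n$ is odd, so 4 divides $\binom{2n}3=2n(2n-1)(n-1)/3$, while $\Psi(3)=8$. If $i\ge4$, then $\Psi(i)\le2i$: the values at $i=4,5,6,7$ are $6,9,9,12$, and $\Psi(i)\le4\ell(i)\le2i$ for $i\ge8$. This proves the first claim.

Since $w(i)+v(i)\le\ell(i)\le i$, we have $\Psi(i)+v(i)\le4i$. By~(\ref{e:sub}), the $i$th term on the right of~(\ref{e:gamma}) therefore has valuation at least $4i+1-v(i)+\nu(n)-\Psi(i)>\nu(n)$.\qed
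\end{pf}

In particular $B_n$ and $\gamma_n$ tend to 0 in $\Z_2$. For odd $n$ we may therefore define
\[
\lambda_n=\sum_{j\ge0}\gamma_{2^jn}=\lim_{j\to\infty}\frac{B_{2^jn}}{2^jn}.
\]
As $\nu(2^jn)=\nu(n)+j$, Lemma~\ref{l:val} gives
\begin{equation}\label{e:lambda}
v(\lambda_n)=\nu(n),\qquad\lambda_n\equiv\beta_{2^jn}\pmod{2^{\nu(n)+j+1}}.
\end{equation}

\begin{lem}\label{l:log}
The number $u$ of Proposition~\ref{p:norm} satisfies $\log u=\sum_{n\ \mathrm{odd}}\lambda_nT_n(a)$.
\end{lem}

\begin{pf}
By~(\ref{e:cat}), the coefficient of $Z^n$ in $\phi(Z)^j$ is $\frac{2j}n\binom{2n}{n-2j}4^{n-2j}$ for $1\le j\le n/2$. Hence~(\ref{e:rec}) says that
$\sum\beta_nZ^n=\log C(Z)+\sum\beta_j\phi(Z)^j$, or
\begin{equation}\label{e:formal}
\log C(Z)=\sum_{n\ge1}\gamma_nZ^n+\sum_{j\ge1}\beta_j\big(Z^{2j}-\phi(Z)^j\big).
\end{equation}
In $\cO$ and in $\Z_2[[Z]]$, a congruence $\xi\equiv\xi'\pmod2$ implies $\xi^j\equiv\xi'^j\pmod{2^{v(j)+1}}$, so that $B_j$ divides $\beta_j(\xi^j-\xi'^j)$. The sums in~(\ref{e:formal}) therefore converge uniformly in the coefficients, and we may substitute $Z=z$. For the same reason $\rho=\sum_j\beta_j(z^j-\hat a^j)$ converges, and
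\[
\sigma(\rho)=\sum_j\beta_j\big(\phi(z)^j-\hat a^{2j}\big),\qquad
\sum_n\gamma_n(z^n-\hat a^n)=\rho-\sum_j\beta_j(z^{2j}-\hat a^{2j}).
\]
Inserting these in~(\ref{e:formal}) we get
\[
\log C(z)=\sum_n\gamma_n\hat a^n+\rho-\sigma(\rho).
\]
Taking the trace to $\Z_2$ gives $\log u=\sum_n\gamma_nT_n(a)$. The lemma follows, since $T_{2n}(a)=T_n(a)$.\qed
\end{pf}

\begin{rem}
By Landen's transformation, $\sum\beta_nZ^n$ is the logarithm of $\sum\binom{2n}n^2Z^n$, the hypergeometric series in Dwork's unit root formula~\cite{Dw}. We do not use this fact.
\end{rem}

\section{The evaluation of $K(a)$ modulo $3\cdot2^k$}

\begin{thm}\label{t:eval}
Let $a\in\F_q^*$.
\begin{enumerate}
\item In $\Z_2$ we have
\[
K(a)=-\exp(\Lambda)-q\exp(-\Lambda),\qquad\Lambda=\sum_{n\ \mathrm{odd}}\lambda_nT_n(a),
\]
and $v(\lambda_n)=\ell(n)+3w(n)-2$ for every odd $n$.
\item Let $k\ge3$, and let $\Lambda_k$ be the sum of the finitely many terms of $\Lambda$ with $\nu(n)<k$. Let $K_k$ be an integer congruent to $-\exp(\Lambda_k)-q\exp(-\Lambda_k)$ modulo $2^k$. Then $K(a)\equiv K_k\pmod{2^k}$, and for $m$ even
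\[
K(a)\equiv K_k+4^k\big(\epsilon(a)-K_k\big)\pmod{3\cdot2^k}.
\]
\end{enumerate}
\end{thm}

\begin{pf}
Part (1) is Proposition~\ref{p:norm} combined with Lemma~\ref{l:log} and~(\ref{e:lambda}). Since $\Lambda\equiv\Lambda_k\pmod{2^k}$ and $\exp$ is an isometry on $4\Z_2$, we get $K(a)\equiv K_k\pmod{2^k}$. The last congruence then holds modulo $2^k$, and it holds modulo 3 by Proposition~\ref{p:mod3}.\qed
\end{pf}

For $k=3$ we may take $K_3=-1-4\Tr(a)$, and we recover the evaluation modulo 24 in~\cite{Mo}. For $k\le6$ only $T_1$ occurs, as was found in~\cite{GMM}. For $m$ odd one replaces $\epsilon(a)$ by the residue modulo 3 determined in~\cite{CHZ}.

\begin{exmp}
By~(\ref{e:rec}), (\ref{e:gamma}) and Lemma~\ref{l:val}, the $\gamma_n$ not divisible by 1024 are the following.
\begin{center}
\begin{tabular}{c|ccc|cc|cc|c|c}
$n$&1&2&4&3&6&5&10&9&17\\
\hline
$\gamma_n\bmod1024$&4&24&64&960&256&896&512&768&512
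\end{tabular}
\end{center}
Hence, for $m\ge10$ and with $T_n=T_n(a)$,
\[
K(a)\equiv-\exp(92T_1+192T_3+384T_5+768T_9+512T_{17})\pmod{1024}.
\]
For $m=10$ and $a=1$ every $T_n$ is 10, and the right side is $-\exp(24)\equiv-57$. Indeed $K(1)=-57$, this being minus the sum of the tenth powers of the roots of $X^2+X+2$.
\end{exmp}

The lifts can be avoided. Let
\[
P(X)=\prod_{i=0}^{m-1}(1-a^{2^i}X)=1+e_1X+e_2X^2+\cdots
\]
be the reversed characteristic polynomial of $a$, and read each $e_i$ as an integer 0 or 1. Define integers $s_n$ by Newton's identities
\[
s_n+e_1s_{n-1}+\cdots+e_{n-1}s_1+ne_n=0.
\]

\begin{thm}\label{t:char}
Let $3\le k\le m$, and write $n^*=2^{k-1-\nu(n)}n$. Then
\[
K(a)\equiv-\exp\Big(\sum_{n\ \mathrm{odd},\ \nu(n)<k}\lambda_ns_{n^*}\Big)\pmod{2^k}.
\]
The right side is a function of $e_1,\dots,e_{2^{k-3}}$ which does not depend on $m$. Changing $e_{2^{k-3}}$ alone changes it by $2^{k-1}$ modulo $2^k$.
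\end{thm}

\begin{pf}
Let $\hat P(X)=\prod_i(1-\hat a^{2^i}X)\in\Z_2[X]$. Since $P/\hat P\in1+2X\Z_2[[X]]$, the series
\[
\log(P/\hat P)=\sum_{n\ge1}\big(T_n(a)-s_n\big)\frac{X^n}n
\]
has its coefficients in $2\Z_2$. Thus $T_n(a)=T_{2^jn}(a)\equiv s_{2^jn}\pmod{2^{j+1}}$, and the congruence follows from Theorem~\ref{t:eval}.

We have $1^*=2^{k-3}$, and $n^*<2^{k+1-3w(n)}\le2^{k-5}$ for odd $n>1$. So no $e_i$ with $i>2^{k-3}$ occurs, and $e_{2^{k-3}}$ occurs only in $s_{1^*}$, with coefficient $-2^{k-3}$. As $v(\lambda_1)=2$, the last claim follows.\qed
\end{pf}

\begin{rem}
For fixed $k$ and large $m$, neither formula can be shortened. By Hayes~\cite{Ha}, any fixed string $e_1,\dots,e_l$ occurs in an irreducible polynomial of every large degree $m$. Hence $2^{k-3}$ is the least possible number of leading coefficients.

Next, take $P\equiv\prod_d(1-X^d)^{c_d}$ modulo 2 and a high power of $X$, where $d$ runs over the odd numbers up to some $n_0$. The argument above gives $T_n(a)\equiv\sum_{d\mid n}dc_d\pmod{2^k}$ for odd $n\le n_0$. This system is triangular with odd diagonal, so these $T_n(a)$ take all values modulo $2^k$ independently. Thus each $T_n(a)$ with $n$ odd and $\nu(n)<k$ is needed, and it is needed exactly modulo $2^{k-\nu(n)}$.
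\end{rem}

\section{The value distribution of $K(a)$ modulo $M$}
In this section $m$ has either parity and $p$ is an odd prime. The letter $\kappa$ denotes a small positive constant, not always the same one. Since $K(a)\equiv-1\pmod4$, we lose nothing by assuming that $4\mid M$ and $r\equiv-1\pmod4$. Put
\[
N(r,M)=\#\{a\in\F_q^*\mid K(a)\equiv r\ (\mathrm{mod}\ M)\},\qquad R=\sqrt q/M.
\]

For $t\in\Z_p$ let $D=t^2-4q$, let $b$ be the largest integer with $p^{2b}\mid D$, and define
\[
f_p(t)=\sum_{0\le i<b}p^{-i}+p^{-b}\Big(1-\frac1p\leg{D/p^{2b}}p\Big)^{-1}.
\]
If $D=0$, put $f_p(t)=(1-1/p)^{-1}$. These are the local factors of Gekeler~\cite{Ge}. Let $\bar f_p(r)$ be the mean of $f_p$ on $r+M\Z_p$, and put
\[
\Pi_y(t)=\prod_{p\le y}f_p(t),\qquad\Delta_y(r)=\prod_{p\le y}\bar f_p(r),\qquad
\delta(r,M)=\frac4M\prod_{p\mid M}\bar f_p(r).
\]

\begin{lem}\label{l:local}
\begin{enumerate}
\item We have $(1+1/p)^{-1}\le f_p\le(1-1/p)^{-1}$.
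\item Let $e\ge0$. On any class modulo $p^e$, two values of $f_p$ differ by at most $3p^{-1-\lfloor e/2\rfloor}$. On all but at most two of these classes $f_p$ is constant.
\item The mean of $f_p$ on $r+p\Z_p$ is $\frac p{p^2-1}\big(p+\big(\frac{r^2-4q}p\big)\big)$, and its mean on $\Z_p$ is 1.
\end{enumerate}
\end{lem}

\begin{pf}
The definition gives
\[
0\le(1-1/p)^{-1}-f_p(t)\le p^{-b}\big((1-1/p)^{-1}-(1+1/p)^{-1}\big)\le3p^{-b-1},
\]
and (1) follows. On a class modulo $p^e$ where $p^e\nmid D$, both $b$ and the Legendre symbol are constant. There are at most two other classes, because $p\nmid4q$, and on them $b\ge\lfloor e/2\rfloor$. This proves (2).

The first formula in (3) is clear if $p\nmid r^2-4q$. Otherwise $t\mapsto D$ is a measure preserving bijection from $r+p\Z_p$ to $p\Z_p$. Regard $f_p$ as a function $\tilde f$ of $D$. Its mean on the units is $\mu_0=(1-p^{-2})^{-1}$, it equals 1 when $p$ divides $D$ exactly once, and $\tilde f(p^2D)=1+\tilde f(D)/p$. So its mean $\mu$ on $p\Z_p$ satisfies $\mu=1+p^{-2}((1-1/p)\mu_0+\mu/p)$, whence $\mu=\mu_0$ as required. Finally, the symbols $\big(\frac{r^2-4q}p\big)$ sum to $-1$ over $r$ modulo $p$, so the mean on $\Z_p$ is 1.\qed
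\end{pf}

Thus $\bar f_p=1$ for $p\nmid M$, and $\delta(r,M)=4\Delta_\infty(r)/M$. By the Chinese remainder theorem, the $\bar f_p(r)$ are independent as $r$ runs over its $M/4$ classes. They have mean 1 and mean square $1+O(p^{-2})$. Hence, for $y\ge1$,
\begin{equation}\label{e:Delta}
\frac4M\sum_r\Delta_y(r)=1,\qquad\frac4M\sum_r\big(\Delta_\infty(r)-\Delta_y(r)\big)^2\ll\frac1y .
\end{equation}
In particular $\delta(\cdot,M)$ is a probability distribution.

\begin{exmp}
We have $\delta(r,2^k)=2^{2-k}$. For $m$ even, $\delta(r,3\cdot2^k)$ is $2^{-k}$ if $3\mid r$ and $3\cdot2^{-k-1}$ otherwise. For $k=3$ this gives the main terms $2^{m-3}$ and $3\cdot2^{m-4}$ of the tables in~\cite{Mo}.
\end{exmp}

Let $W(t)=\frac2\pi\sqrt{4q-t^2}$ for $|t|<2\sqrt q$, and $W(t)=0$ elsewhere. The integral of $W$ is $4q$.

\begin{lem}\label{l:trunc}
Let $t\in\cT$. Then $H(t^2-4q)=W(t)\Pi_\infty(t)$. Also $\Pi_\infty(t)\ll m^2$, and $\Pi_y(t)\ll m$ for $y\le q$. For $0<\eta<\frac12$ there is a set $\cE_\eta\subset\cT$ of size $O(q^{9\eta}m^{14})$ such that
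\[
\log\frac{\Pi_\infty(t)}{\Pi_y(t)}\ll my^{-\eta}\log^2y\qquad(t\notin\cE_\eta,\ \exp(2/\eta)\le y\le q).
\]
This set is empty if no real Dirichlet $L$-function vanishes in $\mathrm{Re}\,s\ge1-\eta$.
\end{lem}

\begin{pf}
Write $t^2-4q=df^2$ with $d$ a fundamental discriminant, and let $\psi$ be its character. Then $d\equiv1\pmod8$, so $\psi(2)=1$ and the units of $\Q(\sqrt d)$ are $\pm1$. The class number formula reads
\[
h(dg^2)=\frac{g\sqrt{|d|}}\pi L(1,\psi)\prod_{p\mid g}\Big(1-\frac{\psi(p)}p\Big).
\]
Summing over $g\mid f$ gives $H(t^2-4q)=W(t)\Pi_\infty(t)$. The factor $f_p(t)$ agrees with the Euler factor of $L(1,\psi)$ unless $p\mid f$. There are at most $m$ such primes, and for them the quotient lies between 1 and $(p+1)/(p-1)$. The upper bounds now follow from $L(1,\psi)\ll m$ and Mertens' theorem.

Let $\cE_\eta$ consist of those $t$ for which $\psi$ is exceptional. The estimate for the other $t$ is Proposition~\ref{p:zeros}(1), since the primes $p>y$ dividing $f$ contribute $O(m/y)$. To bound $\#\cE_\eta$ by Proposition~\ref{p:zeros}(2), we check that $d$ determines $t$. The algebraic integer $(t+f\sqrt d)/2$ has norm $2^m$ and odd trace. It therefore generates the $m$th power of one of the two primes above 2. So $d$ determines $\pm t$, and $t\equiv-1\pmod4$ fixes the sign.\qed
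\end{pf}

The next lemma is the main tool. It is uniform in the position of the interval, and it allows primes almost as large as the length.

\begin{lem}\label{l:avg}
Fix $A\ge1$ and $0<\varepsilon<1$. Let $X\ge2$ and $y\le X^{1-\varepsilon}$. For each $p\le y$ let $F_p$ be a real function on $\Z_p$ with mean 1 such that
\begin{enumerate}
\item $|F_p(j)-F_p(j')|\le Ap^{-1-\lfloor e/2\rfloor}$ whenever $j\equiv j'\pmod{p^e}$, $e\ge0$;
\item $F_p$ is constant on all but at most two classes modulo $p$.
\end{enumerate}
Then, for every interval $I$ of length $|I|\le X$,
\[
\sum_{j\in I\cap\Z}\ \prod_{p\le y}F_p(j)=|I|+O(X^{1-\kappa}),
\]
where $\kappa$ and the implied constant depend only on $A$ and $\varepsilon$.
\end{lem}

\begin{pf}
We may assume that $X$ is large, and we put $F_p=1$ for $p>y$. Since $|F_p-1|\le A/p$, every product of distinct $F_p$ is $O(\log^AX)$.

Let $F_{p,e}(j)$ be the mean of $F_p$ on $j+p^e\Z_p$. Put $g_{p^e}=F_{p,e}-F_{p,e-1}$ for $e\ge1$, and $g_n=\prod_{p^e\|n}g_{p^e}$ for odd $n$. Then $F_p=1+\sum_{e\ge1}g_{p^e}$, and by (1)
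\[
|g_n|\le G(n):=\prod_{p^e\|n}Ap^{-\lceil e/2\rceil}.
\]
The series $\sum G(n)^2n^{1/3}$ converges, as its Euler factors are $1+O(p^{-4/3})$. The function $g_n$ has period $n$, and only fractions with exact denominator $n$ occur in its Fourier expansion. So for any set $\mathcal N$ of odd integers up to $Q$, Proposition~\ref{p:ls} and Cauchy's inequality give
\begin{equation}\label{e:ls}
\sum_{j\in I}\Big|\sum_{n\in\mathcal N}g_n(j)\Big|\ll\Big(X(X+Q^2)\sum_{n\in\mathcal N}G(n)^2\Big)^{1/2}.
\end{equation}

We first treat the primes up to $y_0=X^{1/8}$. Their product is $\sum g_n$, taken over all $n$ composed of these primes. Let $Q=X^{1/2}$. The term $n=1$ contributes $|I|+O(1)$. The terms with $1<n\le Q$ have mean zero, so they contribute at most $\sum_{n\le Q}nG(n)\ll Q^{4/3}=X^{2/3}$.

Each $n>Q$ factors uniquely as $n_1p^en_2$, where $n_1\le Q<n_1p^e$, the primes dividing $n_1$ are smaller than $p$, and those dividing $n_2$ are larger. Fix $p^e$. The sum over $n_2$ is a product of some of the $F_{p'}$, and so is $O(\log^AX)$. For the sum over $n_1$, the right side of~(\ref{e:ls}) is $O(X(p^e/Q)^{1/6})$, because $n_1>Q/p^e$. Altogether the terms $n>Q$ contribute
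\[
\ll XQ^{-1/6}\log^AX\sum_{p\le y_0}\sum_{e\ge1}p^{e/6-\lceil e/2\rceil}
\ll XQ^{-1/6}y_0^{1/3}\log^AX=X^{23/24}\log^AX.
\]

It remains to remove the primes $y_0<p\le y$. The sum of their reciprocals is bounded, so
\[
\prod_{y_0<p\le y}F_p-1\ll\Big|\sum_{y_0<p\le y}g_p\Big|+\sum_{y_0<p\le y}|F_p-F_{p,1}|+\frac1{y_0}.
\]
We sum this over $j\in I$. By (2), the middle term gives $O(\sum_{p>y_0}X/p^2)=O(X/y_0)$. In the first term, the primes of a dyadic range $P<p\le2P$ give $O(XP^{-1/2}+(XP)^{1/2})$, by~(\ref{e:ls}). Removing the large primes therefore changes the sum in the lemma by
\[
O\big((Xy_0^{-1/2}+(Xy)^{1/2})\log^AX\big),
\]
which is $O(X^{1-\kappa})$.\qed
\end{pf}

By Lemma~\ref{l:local}, the functions $F_p(j)=f_p(r+Mj)/\bar f_p(r)$ satisfy these hypotheses with $A=4$, whatever $r$ and $M$ are. Also, every set $\{t\mid W(t)>s\}$ is an interval. Applying the lemma to these sets and integrating over $s>0$, we obtain
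\begin{equation}\label{e:ap}
\sum_{t\in J,\ t\equiv r\,(M)}W(t)\Pi_y(t)=\Delta_y(r)\Big(\frac1M\int_JW+O\big(\sqrt q\,X^{1-\kappa}\big)\Big)
\end{equation}
for every interval $J$ of length at most $MX$ and every $y\le X^{1-\varepsilon}$. In particular, taking $X=4R$ when $R\ge1$,
\begin{equation}\label{e:full}
\sum_{t\equiv r\,(M)}W(t)\Pi_y(t)=\frac{4q}M\Delta_y(r)\big(1+O(R^{-\kappa})\big)\qquad(y\le R^{1-\varepsilon}).
\end{equation}

\subsection{All residue classes together}

\begin{thm}\label{t:tv}
Let
\[
V(M)=\sum_r\Big|\frac{N(r,M)}q-\delta(r,M)\Big|,
\]
where $r$ runs over the classes modulo $M$ with $r\equiv-1\pmod4$. Then $V(M)\ll(M/\sqrt q)^{\kappa}$, with absolute constants. Along any sequence of pairs $(m,M)$ with $m\to\infty$, we have $V(M)\to0$ if and only if $M/\sqrt q\to0$.
\end{thm}

\begin{pf}
For the upper bound we may assume that $R$ is large, since $V(M)\le2$. Let $y=R^{1/2}$ and $y_1=q^{1/4}$. Lemma~\ref{l:trunc} with $\eta=1/36$ gives
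\begin{equation}\label{e:L1}
\sum_{t\in\cT}|\Pi_\infty(t)-\Pi_{y_1}(t)|\ll q^{1/2-\kappa}.
\end{equation}
Let $\mu_p=1+O(p^{-2})$ be the mean of $f_p^2$. The functions $f_p(4j-1)^2/\mu_p$ also satisfy the hypotheses of Lemma~\ref{l:avg}, with an absolute $A$. We apply that lemma with $X=\sqrt q$ to each of $\Pi_{y_1}^2$, $\Pi_{y_1}\Pi_y$ and $\Pi_y^2$, and find that
\[
\sum_{t\in\cT}\big(\Pi_{y_1}(t)-\Pi_y(t)\big)^2=\sqrt q\Big(\prod_{p\le y_1}\mu_p-\prod_{p\le y}\mu_p\Big)+O(q^{1/2-\kappa})\ll\sqrt q\,R^{-\kappa}.
\]
By Cauchy's inequality and~(\ref{e:L1}),
\[
\sum_{t\in\cT}W(t)\,|\Pi_\infty(t)-\Pi_y(t)|\ll qR^{-\kappa}.
\]
Now $N(r,M)=\sum_{t\equiv r\,(M)}W(t)\Pi_\infty(t)$ by Proposition~\ref{p:LW} and Lemma~\ref{l:trunc}. So~(\ref{e:full}) and~(\ref{e:Delta}) give $V(M)\ll R^{-\kappa}$.

Conversely, suppose that $V(M)\to0$ but that $R$ does not tend to infinity. Passing to a subsequence, we have $R\to R_0<\infty$ and $M\to\infty$. Fix an integer $h\ge1$. By~(\ref{e:L1}) and~(\ref{e:ap}) with modulus 4, the numbers $K(a)/\sqrt q$ tend in distribution to the semicircle law on $[-2,2]$, a fact due to Katz~\cite{Ka}. Hence
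\[
\sum_r\frac{N(r,M)}q\exp\Big(\frac{2\pi ihr}M\Big)\longrightarrow\frac{J_1(4\pi hR_0)}{2\pi hR_0}.
\]
Here $J_1$ is the Bessel function, and the limit is read as 1 if $R_0=0$.

On the other hand, $\sum_r\delta(r,M)\exp(2\pi ihr/M)\to0$. Indeed, by~(\ref{e:Delta}) and Lemma~\ref{l:local}(2), $\Delta_\infty(r)$ can be approximated in the mean, to any given accuracy, by a periodic function whose size and period are bounded independently of $m$ and $M$. The mean of such a function against $\exp(2\pi ihr/M)$, over $0\le r<M$ with $r\equiv-1\pmod4$, tends to 0 as $M\to\infty$.

It follows that $R_0>0$ and $J_1(4\pi hR_0)=0$ for all $h\ge1$. Since
\[
J_1(x)=\sqrt{2/(\pi x)}\,\big(\cos(x-3\pi/4)+O(1/x)\big),
\]
this forces $4hR_0\to\frac14$ modulo 1 as $h\to\infty$. Differences of consecutive terms show that $4R_0$ is an integer. But then $4hR_0\equiv0\pmod 1$, a contradiction.\qed
\end{pf}

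\subsection{A single residue class}

\begin{thm}\label{t:each}
The following hold uniformly in $r$ and $M$.
\begin{enumerate}
\item If $\log R\ge15\sqrt{m\log m}$, then, with absolute constants,
\[
N(r,M)=q\,\delta(r,M)\Big(1+O\big(\exp(-\kappa(\log R)^2/m)\big)\Big).
\]
\item Suppose that no real Dirichlet $L$-function vanishes in $\mathrm{Re}\,s>\theta$, where $\frac12\le\theta<1$. If $B>1/(1-\theta)$ and $R\ge m^B$, then, with constants depending on $\theta$ and $B$,
\[
N(r,M)=q\,\delta(r,M)\big(1+O(R^{-\kappa})\big).
\]
\end{enumerate}
\end{thm}

\begin{pf}
We may assume that $m$ is large. Suppose that $\exp(2/\eta)\le y\le R^{1-\varepsilon}$ and that $\xi=my^{-\eta}\log^2y$ is bounded. By Lemma~\ref{l:trunc} and~(\ref{e:full}),
\[
N(r,M)=\frac{4q}M\Delta_y(r)\big(1+O(\xi+R^{-\kappa})\big)+O\big(\sqrt q\,m^2\#\cE_\eta\big).
\]
The modulus $M$ has fewer than $m$ prime factors. Hence $\Delta_y(r)=\Delta_\infty(r)(1+O(m/y))$ and $\Delta_\infty(r)\gg1/m$. Consequently
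\[
\frac{N(r,M)}{q\,\delta(r,M)}=1+O\Big(\xi+R^{-\kappa}+\frac{m^3\#\cE_\eta}R\Big).
\]

For (1), take $y=R^{1/2}$ and $\eta=\log R/(18\log q)$. Then
\[
\eta\log y\ge\frac{(\log R)^2}{36m}\ge6\log m,
\]
so $\xi\le m^3y^{-\eta}\le\exp(-(\log R)^2/(72m))$. Also $m^3\#\cE_\eta\ll m^{17}R^{1/2}\ll R^{3/4}$. As $\log R\le m$, all three errors have the stated size.

For (2), choose $\eta<1-\theta$ and $\varepsilon>0$ with $(1-\varepsilon)\eta>1/B$, and take $y=R^{1-\varepsilon}$. Then $\cE_\eta$ is empty, and $\xi\le R^{1/B-(1-\varepsilon)\eta}\log^2R\ll R^{-\kappa}$.\qed
\end{pf}

\begin{rem}
By (1), we have $N(r,2^k)\sim2^{m-k+2}$ for every $r\equiv-1\pmod4$ and $2\le k\le m/2-22\sqrt{m\log m}$. Proofs of the hypothesis in (2) have appeared in recent preprints, for $\theta=7/8$ in~\cite{OAI} and for $\theta=1/2$ in~\cite{AC}. These give the ranges $k\le m/2-(8+\varepsilon)\log_2m$ and $k\le m/2-(2+\varepsilon)\log_2m$, respectively. Nothing else in this paper depends on those preprints.
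\end{rem}

Theorem~\ref{t:tv} might suggest that $R\to\infty$ is also enough for each single class. We show that it is not. We prescribe Legendre symbols, as in Chowla's construction of extreme values of $L(1,\psi)$~\cite{Ch}, and then average in the manner of Maier~\cite{Ma}.

\begin{thm}\label{t:fail}
Let $M=2^k$ or $M=3\cdot2^k$. If $m$ is large and $1\le R\le\frac1{100}\log m$, then, with absolute constants,
\[
\max_r\frac{N(r,M)}{q\,\delta(r,M)}\gg\frac{\log m}R,\qquad
\min_r\frac{N(r,M)}{q\,\delta(r,M)}\ll\frac R{\log m}.
\]
\end{thm}

\begin{pf}
Let $S$ be the set of integers $j$ with $|j|\le2R+1$, and let $n=\#S$. Then $R\le n\le7R$, and every $t\in\cT$ has the form $r+jM$ with $0\le r<M$ and $j\in S$. Fix a sign $\tau=\pm1$. We claim that for each prime $p>64^n$ there is an $x_p$ with
\begin{equation}\label{e:pattern}
\leg{(x_p+jM)^2-4q}p=\tau\qquad\text{for all }j\in S.
\end{equation}

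Let $S'$ be a non-empty subset of $S$, and let $U=\{-jM\mid j\in S'\}\subset\F_p$. The elements $-jM$ are distinct modulo $p$. The roots of $\prod_{j\in S'}((x+jM)^2-4q)$ form the two sets $U\pm\rho$, where $\rho\in\overline{\F}_p$ and $\rho^2=4q\ne0$. If this polynomial were a square, we would have $U+2\rho=U$, which is impossible as $0<\#U<p$. By Weil's bound, the sum of its Legendre symbols over $\F_p$ is therefore at most $2n\sqrt p$ in absolute value. Hence
\[
\sum_{x\in\F_p}\prod_{j\in S}\Big(1+\tau\leg{(x+jM)^2-4q}p\Big)\ge p-2^{n+1}n\sqrt p>2^{n+1}n.
\]
The $x$ at which some symbol vanishes contribute at most $2^{n+1}n$. This proves~(\ref{e:pattern}).

Let $P$ be the product of the primes with $64^n<p\le m/10$. Then $P\le4^{m/10}=q^{1/5}$. Since $64^n\le m^{0.3}$, Mertens' theorem gives
\[
\Theta:=\prod_{p\mid P}(1-\tau/p)^{-1}\asymp\Big(\frac{\log m}R\Big)^{\tau}.
\]
Choose $r_0\equiv-1\pmod4$ with $r_0\equiv x_p\pmod p$ for all $p\mid P$. Let $\mathcal R$ be the set of $r\equiv r_0\pmod{4P}$ with $0\le r<M$, so that $\#\mathcal R\sim M/(4P)$. Then
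\[
\sum_{r\in\mathcal R}N(r,M)=\sum_{j\in S}\ \sum_{\substack{t\in\cT,\ jM\le t<(j+1)M\\ t\equiv r_0+jM\,(4P)}}W(t)\Pi_\infty(t).
\]

By Lemma~\ref{l:trunc} with $\eta=1/36$, we may replace $\Pi_\infty$ by $\Pi_y$ with $y=q^{1/4}$. The cost is a factor $1+o(1)$ and an error $O(q^{3/4}m^{16})$, which is $o(\Theta q/P)$. We then apply~(\ref{e:ap}) to each inner sum, with modulus $4P$ and $X=M/(4P)\ge q^{0.29}$. By~(\ref{e:pattern}), the product of the local means is $\Theta$ for every $j$. Hence
\[
\sum_{r\in\mathcal R}N(r,M)\sim\frac{\Theta q}P.
\]
The average of $N(r,M)$ over $\mathcal R$ is thus asymptotic to $4\Theta q/M$. Since $\delta(r,M)\asymp1/M$ for our moduli, the choices $\tau=1$ and $\tau=-1$ give the two assertions.\qed
\end{pf}

\end{document}
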